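\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{MainThm}{Theorem}
\newcommand\dcl{\operatorname{dcl}}
\newcommand\End{\operatorname{End}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{On the structure of non-abelian C-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a dense C-minimal group is either virtually abelian or interprets an algebraically closed field of positive characteristic. In the second case we determine the leading term of the commutator: it is $\sigma(x)y-x\sigma(y)$, where $\sigma$ is a definable automorphism of the field. We also treat C-minimal groups which are not dense. There a third case appears, and it includes Baudisch's group, which interprets no infinite field.
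\end{abstract}

\section*{Introduction}

Macpherson and Steinhorn \cite{MS} introduced C-minimal groups as ultrametric counterparts of strongly minimal and o-minimal groups. Groups of these last two kinds are abelian, and they asked whether C-minimal groups are at least virtually abelian. Simonetta \cite{Sim1} answered this negatively with a group built from an algebraically closed valued field of positive characteristic. He also proved that C-minimal valued groups are virtually nilpotent \cite{Sim2}. The abelian C-minimal valued groups were classified by Delon and Simonetta \cite{DS}. On the non-abelian side, later work has concentrated on nilpotency in the larger class of dp-minimal groups \cite{Simon,Sto,Wag}. Leh\'ericy \cite{Leh} described all compatible C-relations on a group, dense or not, and proposed to study C-minimal groups in that generality.

Nilpotency does not tell us where the commutator of a C-minimal group comes from. The purpose of this paper is to show that, in the dense case, it always comes from a field of positive characteristic, and always through the same formula.

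By \cite{Leh}, a C-group $G$ carries a canonical valuation $v:G\to\Gamma\cup\{\infty\}$. Write $G^\gamma=\{g\mid v(g)\geq\gamma\}$ and $G_\gamma=\{g\mid v(g)>\gamma\}$, and let $\Delta$ be the set of those $\gamma\in\Gamma$ for which $G^\gamma$ is not abelian.

\begin{MainThm}
Let $G$ be a C-minimal C-group.
\begin{enumerate}[(1)]
\item Assume that $\Delta$ is infinite. Then $G$ interprets an algebraically closed field $K$ of characteristic $p>0$ with the following property. For all but finitely many $\gamma\in\Delta$, there are $\eta\in\Gamma$, a definable automorphism $\sigma\neq\mathrm{id}$ of $K$, and definable identifications of $G^\gamma/G_\gamma$ and $G^\eta/G_\eta$ with $(K,+)$, under which the commutator induces the map
\[(x,y)\longmapsto\sigma(x)y-x\sigma(y).\]
In particular, $G$ is not virtually abelian.
\item Assume that $\Delta$ is finite. Then $G$ has a definable abelian normal subgroup $A$ such that $G/A$ has a finite definable series with finite or strongly minimal quotients. If $C$ is dense, then $G$ is virtually abelian.
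\end{enumerate}
\end{MainThm}

Thus the question of Macpherson and Steinhorn has a positive answer for dense groups as soon as no infinite field of positive characteristic is interpretable. Density is needed for this: we show that Baudisch's group \cite{Bau} is C-minimal.

Algebraic closure is not assumed to have the exchange property. That property fails in the basic examples, so the methods developed for geometric C-minimal structures, as in \cite{DM}, are not available. Our construction of $K$ follows the pattern of Zilber's field theorem (see \cite{Poi}): we show that a definable family of endomorphisms is closed under composition. Baudisch's group shows that a bi-additive map between strongly minimal groups is not enough for this. The additional ingredient is that a sphere whose radius is generic is a single type. Letting two radii vary independently makes the commutator rigid enough to produce the field. A second use of the same principle makes the commutator homogeneous, and an algebraic argument then gives the formula.

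Section \ref{prelim} recalls what we need about C-groups. Section \ref{defsets} describes the definable sets of a C-minimal group. For dense valuational C-relations, several of its lemmas go back to \cite{MS} and \cite{Sim2}; we include proofs because we need them for all C-groups. Section \ref{commutator} constructs the field and proves part (1). In Section \ref{dense} we prove part (2) and discuss the role of density. Virtual nilpotency is not used anywhere.

\section{Preliminaries}\label{prelim}

We write $g^z=zgz^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, so that
\begin{equation}\label{comm}
[xx',y]=[x',y]^x\,[x,y],\qquad [x,yy']=[x,y]\,[x,y']^y.
\end{equation}
The centralizer of $g$ is denoted by $C_G(g)$. A set $X$ \textbf{cuts} a set $Y$ if $Y\cap X$ and $Y\setminus X$ are both non-empty.

C-relations are taken in the sense of Delon \cite{Del}. A \textbf{C-group} is a group with a C-relation which is invariant under left and right translations. The C-relation is \textbf{dense} if for all $x\neq y$ there is $z\neq y$ with $C(x,y,z)$. Following \cite{Leh}, we put $x\precsim y$ if $\neg C(x,y,1)$. This is a total quasi-order, invariant under conjugation. We write $\precnsim$ for its strict part and $\sim$ for the associated equivalence relation.

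A \textbf{C-ball} is a point, or a right translate of $\{h\mid h\precsim g\}$ or of $\{h\mid h\precnsim g\}$ for some $g\neq1$. A C-group, possibly with additional structure, is \textbf{C-minimal} if, in every elementarily equivalent structure, every definable subset of the group is a Boolean combination of C-balls.

Let $v:G\to\Gamma\cup\{\infty\}$ be a surjective valuation. We call the elements of $\Gamma$ \textbf{levels}, and we set
\[k_\gamma=G^\gamma/G_\gamma,\qquad S_\gamma=G^\gamma\setminus G_\gamma.\]
The set $S_\gamma$ is the \textbf{sphere} of level $\gamma$. It generates $G^\gamma$, being the complement of a proper subgroup. We use Leh\'ericy's structure theorem \cite[Section 3.4]{Leh} in the following form.

\begin{Fact}\label{structure}
Every C-group $G$ has a valuation $v$, definable without parameters in $(G,\cdot,C)$, such that:
\begin{enumerate}[(i)]
\item Each level $\gamma$ is either \textbf{plain}, meaning that $g\sim g^{-1}$ for all $g\in S_\gamma$, or \textbf{ordered}, meaning that $k_\gamma$ is an ordered group whose positive elements are the classes of those $g\in S_\gamma$ with $g^{-1}\precnsim g$.
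\item Each C-ball other than a point is a right translate of some $G^\gamma$, of some $G_\gamma$, or of the preimage in $G^\gamma$ of a half-line of $k_\gamma$ with $\gamma$ ordered.
\end{enumerate}
\end{Fact}

To obtain $v$, refine the type-valuation of \cite{Leh} by the valuations of its valuational quotients. The spheres of $v$ are then the type-components of the o-type elements and the $\sim$-classes of the set of v-type elements. Welding only affects which of the sets in (ii) are C-balls. When $C$ is induced by a valuation, $v$ is that valuation.

We also use the following standard results.

\begin{Fact}\label{standard}
\begin{enumerate}[(i)]
\item C-minimal theories are dp-minimal, and so NIP (see \cite{DGL}).
\item (Baldwin--Saxl \cite{BS}) In an NIP theory, the intersection of a uniformly definable family of subgroups of bounded finite index has finite index.
\item (\cite{PS}) In an o-minimal structure, dense or not, definable closure has the exchange property. A $B$-definable unary function is constant or a monotone bijection onto an interval on each of the intervals determined by some finite set of $B$-definable points. An o-minimal ordered group has no proper non-trivial definable subgroup.
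\item (See \cite{Poi}) A strongly minimal division ring is an algebraically closed field.
\end{enumerate}
\end{Fact}

We refer to the second sentence of (iii) as the monotonicity theorem.

\section{Definable sets in C-minimal groups}\label{defsets}

From now on $G$ is a C-minimal C-group and $v$ is the valuation of Fact \ref{structure}. \textit{Unless we say otherwise, $G$ is sufficiently saturated and homogeneous.} Parameter sets are small and may contain imaginaries.

\subsection{Levels and subgroups}

\begin{Lem}\label{cutting}
Let $X\subseteq G$ be definable.
\begin{enumerate}[(i)]
\item $X$ cuts only finitely many spheres, and $\{\gamma\mid S_\gamma\subseteq X\}$ is a finite union of points and intervals. In particular, the structure induced on $\Gamma$ is o-minimal.
\item If $N$ is one of the groups $G^\gamma$, $G_\gamma$, then $X$ cuts only finitely many right cosets of $N$.
\item If $\gamma$ is plain, then $k_\gamma$ is finite or strongly minimal. If $\gamma$ is ordered, then $k_\gamma$ is o-minimal.
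\item Only finitely many levels are ordered.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i)--(iii) it is enough to consider a C-ball $X$, which we describe by Fact \ref{structure}(ii). If $X\neq\{1\}$, then either $X$ lies in one sphere or $G_\delta\subseteq X\subseteq G^\delta$ for some $\delta$. This gives (i). Next, $X$ is either a union of right cosets of $N$ or contained in one of them, which gives (ii). Finally, $X\cap G^\gamma$ is all of $G^\gamma$, or is contained in one coset of $G_\gamma$, or, if $\gamma$ is ordered, is the preimage of a half-line. This gives (iii).

The set $\{g\mid g^{-1}\precnsim g\}$ cuts the sphere of every ordered level, so (iv) follows from (i).
\end{proof}

\begin{Lem}\label{subgroups}
\begin{enumerate}[(i)]
\item Let $N$ be $G^\gamma$ or $G_\gamma$. A definable subgroup which meets infinitely many right cosets of $N$ contains $N$.
\item The groups $G^\gamma$ and $G_\gamma$ are normal in $G$.
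\item If $\gamma$ is ordered, then $G^\gamma$ is abelian and $S_\gamma$ contains no commutator.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) By Lemma \ref{cutting}(ii), the subgroup contains a coset of $N$.

(ii) Conjugation by $g$ induces an order automorphism of $\Gamma$. Suppose that it moves $\gamma$. Then so does every non-trivial power of $g$, so no such power lies in $G^\gamma$. By (i), $C_G(g)$ contains $G^\gamma$. Hence $g$ fixes $\gamma$, a contradiction.

(iii) An element $g\in S_\gamma$ has infinite order in $k_\gamma$, so $C_G(g)\supseteq G_\gamma$ by (i). The image of $C_G(g)\cap G^\gamma$ in $k_\gamma$ is a non-trivial definable subgroup, so it is $k_\gamma$. Thus $S_\gamma$ is central in $G^\gamma$, and $G^\gamma$ is abelian.

Suppose that $[x,y]\in S_\gamma$. For $n\geq1$, \eqref{comm} writes $[x^n,y]$ and $[x,y^n]$ as products of $n$ conjugates of $[x,y]$. These conjugates all have the same sign in $k_\gamma$, so neither product is $1$. We conclude with an argument from \cite{Simon}. The cosets $x^iC_G(y)$ are pairwise disjoint, and so are the cosets $C_G(x)y^j$. But $x^iy^j\in x^iC_G(y)\cap C_G(x)y^j$ for all $i,j$. This contradicts dp-minimality.
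\end{proof}

\subsection{Generic levels}

A level $\gamma$ is \textbf{generic over $B$} if $\gamma\notin\dcl(B)$, and \textbf{generic} if it is generic over $\varnothing$. Since $\Gamma$ is linearly ordered, a generic level is not algebraic. In particular it is plain. A pair $(\gamma,\delta)$ is \textbf{independent} if $\gamma$ is generic and $\delta$ is generic over $\gamma$. By exchange, this is a symmetric condition.

\begin{Lem}\label{homogeneous}
Let $\gamma$ be generic over $B$.
\begin{enumerate}[(i)]
\item No $B\gamma$-definable set cuts $S_\gamma$.
\item Every $B$-definable function $f:G\to\Gamma\cup\{\infty\}$ is constant on $S_\gamma$. Hence, for $x\in S_\gamma$, every level in $\dcl(Bx)$ is in $\dcl(B\gamma)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let the set be defined by $\varphi(x,\gamma)$, with $\varphi$ over $B$. The set defined by $\varphi(x,v(x))$ cuts finitely many spheres, and their levels are in $\dcl(B)$.

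(ii) If $f(S_\gamma)$ has a least element, then $f$ is constant on $S_\gamma$ by (i). So suppose that $\gamma$ lies in the $B$-definable set $Y$ of levels $\delta$ such that $f(S_\delta)$ has no least element. Then $Y$ is infinite. For $\delta\in Y$, let $m(\delta)\in\Gamma\cup\{-\infty\}$ be the infimum of $f(S_\delta)$. By o-minimality, $f(S_\delta)$ contains a non-empty open interval with left endpoint $m(\delta)$ and with no least element.

We claim that for every $n$ there are distinct $\delta_1,\dots,\delta_n\in Y$ such that the sets $f(S_{\delta_i})$ have a common point. If $m(Y)$ is finite, take the $\delta_i$ in one fiber of $m$. Otherwise $m(Y)$ contains an infinite open interval $J_0$. Choose successively $\delta_i$ with $m(\delta_i)\in J_{i-1}$, and a non-empty open interval $J_i\subseteq J_{i-1}\cap f(S_{\delta_i})$ with left endpoint $m(\delta_i)$. This proves the claim.

If $c$ is such a common point, then $\{x\mid f(x)<c\}$ cuts $n$ spheres. By compactness, some set of this form cuts infinitely many spheres, contradicting Lemma \ref{cutting}(i).
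\end{proof}

\begin{Lem}\label{orthogonal}
Let $\alpha\in\dcl(B)$ be a plain level. Every definable function $k_\alpha\to\Gamma$ has finite image. Hence, for every small $E\subseteq k_\alpha$, every level in $\dcl(BE)$ is in $\dcl(B)$.
\end{Lem}

\begin{proof}
An infinite image could be split into two infinite definable sets, whose preimages would contradict Lemma \ref{cutting}(iii). The second statement follows by adding the elements of $E$ one at a time.
\end{proof}

We will twice use the following observation.
\begin{equation}\label{coset}
\text{If a subgroup $H$ is disjoint from $S_\delta$ and $y\in S_\delta$, then }\delta=\max v(yH).
\end{equation}
Indeed, $v(yh)>\delta$ would imply $h=y^{-1}(yh)\in S_\delta$.

\begin{Lem}\label{central}
If $\eta$ is plain and $\gamma$ is generic over $\eta$, then $G^\gamma$ acts trivially on $k_\eta$ by conjugation. In particular, $k_\eta$ is abelian whenever $\eta$ is generic.
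\end{Lem}

\begin{proof}
Let $N$ be the kernel of the action of $G$ on $k_\eta$. By Lemma \ref{homogeneous}(i), either $S_\gamma\subseteq N$, and we are done, or $S_\gamma\cap N=\varnothing$. Assume the latter and take $g\in S_\gamma$.

Let $E=k_\eta$ if this group is finite, and otherwise let $E$ be a countably infinite subset of $k_\eta$. The fixed points of an element of $G$ form a definable subgroup of $k_\eta$, which is finite or all of $k_\eta$. So the coset $gN$ is determined by the action of $g$ on $E$. By \eqref{coset}, $\gamma\in\dcl(\{\eta\}\cup E\cup E^g)$. This contradicts Lemma \ref{orthogonal}.

If $\eta$ is generic, there is $\gamma<\eta$ generic over $\eta$, and $G^\eta\subseteq G^\gamma$.
\end{proof}

We write $k_\eta$ additively when $\eta$ is generic.

\section{Structure of the commutator}\label{commutator}

We begin with the model for our results, a group of the kind introduced in \cite{Sim1}.

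\begin{Ex}\label{example}
Let $\mathcal O$ be the valuation ring of an algebraically closed valued field of characteristic $p$. Take $t\neq0$ in its maximal ideal, and let $q>1$ be a power of $p$. The law
\[x*y=x+y+tx^qy\]
makes $\mathcal O/t^2\mathcal O$ a group, in which
\[x*y^{-1}=(x-y)-ty(x-y)^q,\qquad [x,y]=t(x^qy-xy^q).\]
The valuation of the ring is therefore a valuation of the group, with the same balls. By quantifier elimination in the field, we obtain a dense C-minimal group. Its subgroup $G^\gamma$ is non-abelian exactly when $(q+1)\gamma<v(t)$. For such $\gamma$, the commutator induces the map $x^qy-xy^q$ on the residue field. The map $y\mapsto[1+t^2\mathcal O,y]$ has infinite image and infinite fibers, so algebraic closure does not have the exchange property.
\end{Ex}

Return to an arbitrary $G$. The set $\Delta$ is a $\varnothing$-definable initial segment of $\Gamma$. Put
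\[\eps(\gamma,\delta)=\inf\{v([x,y])\mid x\in G^\gamma,\ y\in G^\delta\}\in\Gamma\cup\{\pm\infty\}.\]
This function is $\varnothing$-definable, symmetric, and non-decreasing in each variable. Call $(\gamma,\delta)$ a \textbf{good pair} if it is independent and $[G^\gamma,G^\delta]\neq1$. Every independent pair of elements of $\Delta$ is good, since the smaller of the two subgroups is already non-abelian. Conversely, the smaller level of a good pair lies in $\Delta$.

\subsection{Two independent levels}

\begin{Lem}\label{bilinear}
Let $(\gamma,\delta)$ be a good pair and let $\rho=\eps(\gamma,\delta)$.
\begin{enumerate}[(i)]
\item We have $v([x,y])=\rho\in\Gamma$ for all $x\in S_\gamma$ and $y\in S_\delta$.
\item The pairs $(\gamma,\rho)$ and $(\delta,\rho)$ are independent. The function $\eps(\gamma,\cdot)$ is an increasing bijection from a $\gamma$-definable interval around $\delta$ onto an interval, and similarly for $\eps(\cdot,\delta)$.
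\item The commutator induces a bi-additive map $\beta:k_\gamma\times k_\delta\to k_\rho$. For $x\neq0$ and $y\neq0$, the maps $\beta(x,\cdot)$ and $\beta(\cdot,y)$ are bijective.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $x\in S_\gamma$. By Lemma \ref{homogeneous}(ii), $\delta$ is generic over $x$, so $v([x,y])$ is constant for $y\in S_\delta$. This constant is a $\delta$-definable function of $x$, so it is itself constant on $S_\gamma$. The spheres generate $G^\gamma$ and $G^\delta$, so by \eqref{comm} and normality the constant is $\rho$. It is not $\infty$, because the pair is good.

(ii) Suppose that $\rho\in\dcl(\gamma)$, and take $x\in S_\gamma$ and $y\in S_\delta$. The subgroup $H=\{h\mid[x,h]\in G_\rho\}$ is disjoint from $S_\delta$ by (i). By \eqref{comm}, the coset $yH$ is determined by $x$ and the class $\xi$ of $[x,y]$ in $k_\rho$. So $\delta\in\dcl(x,\xi)$ by \eqref{coset}. The level $\rho$ is plain by Lemma \ref{subgroups}(iii). Lemma \ref{orthogonal} now gives $\delta\in\dcl(x)$, which is false.

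Thus $\rho\notin\dcl(\gamma)$, and by symmetry $\rho\notin\dcl(\delta)$. The remaining assertions follow from the monotonicity theorem.

(iii) By (ii), $\eps(\gamma',\delta)>\rho$ for all $\gamma'>\gamma$. Hence $[G_\gamma,G^\delta]\subseteq G_\rho$, and likewise $[G^\gamma,G_\delta]\subseteq G_\rho$. By (ii) and Lemma \ref{central}, both $G^\gamma$ and $G^\delta$ act trivially on $k_\rho$. So $\beta$ is well defined and bi-additive by \eqref{comm}.

For $0\neq x\in k_\gamma$, the map $\beta(x,\cdot)$ is injective by (i). Its image is definable over $\gamma,x,\rho$, because $\delta\in\dcl(\gamma\rho)$. By Lemma \ref{orthogonal}, $\rho$ is generic over $\gamma,x$. So the image is all of $k_\rho$ by Lemma \ref{homogeneous}(i). The other variable is symmetric.
\end{proof}

We can now construct the field. Let $(\alpha,\delta)$ be a good pair, with its map $\beta:k_\alpha\times k_\delta\to k_\rho$. Fix $0\neq e\in k_\alpha$. For $x\in k_\alpha$, put
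\[\lambda_x=\beta(e,\cdot)^{-1}\circ\beta(x,\cdot)\in\End(k_\delta),\qquad K(\alpha,\delta)=\{\lambda_x\mid x\in k_\alpha\}.\]

\begin{Prop}\label{field}
The set $K(\alpha,\delta)$ is a subring of $\End(k_\delta)$. It is a field, finite or algebraically closed, and $k_\delta$ has dimension one over it. There are definable additive bijections from $k_\alpha$, $k_\delta$ and $k_\rho$ to this field which turn $\beta$ into multiplication.
\end{Prop}

\begin{proof}
The map $x\mapsto\lambda_x$ is additive, and $\lambda_e=\mathrm{id}$. Fix $0\neq y_0\in k_\delta$. By Lemma \ref{bilinear}(iii), $x\mapsto\lambda_x(y_0)$ is a bijection $k_\alpha\to k_\delta$.

Given $x,x'\in k_\alpha$, let $x''$ be the element with $\lambda_{x''}(y_0)=\lambda_x\lambda_{x'}(y_0)$. The set
\[\{y\in k_\delta\mid\lambda_{x''}(y)=\lambda_x\lambda_{x'}(y)\}\]
contains $y_0$ and is definable over $\delta$ and $B=\{\alpha,e,x,x',x''\}$. Although $x''$ was chosen using $y_0$, Lemma \ref{orthogonal} shows that $\delta$ is generic over $B$. By Lemma \ref{homogeneous}(i), the set is all of $k_\delta$. Hence $\lambda_x\lambda_{x'}=\lambda_{x''}$.

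If $x\neq0$, we can choose $x'$ with $\lambda_x\lambda_{x'}(y_0)=y_0$, and then $x''=e$. So $K(\alpha,\delta)$ is a division ring. It is in definable bijection with $k_\alpha$, so it is finite or strongly minimal. By Wedderburn's theorem and Fact \ref{standard}(iv), it is a finite or algebraically closed field.

The required bijections are $x\mapsto\lambda_x$, $\lambda(y_0)\mapsto\lambda$ and $\beta(e,\lambda(y_0))\mapsto\lambda$.
\end{proof}

Through $\beta(e,\cdot)$, the group $k_\rho$ also becomes a one-dimensional vector space over $K(\alpha,\delta)$. Both vector space structures are definable over $\alpha,e,\delta$.

\begin{Lem}\label{unique}
The fields $K(\alpha,\delta)$, for $(\alpha,\delta)$ a good pair, are all definably isomorphic.
\end{Lem}

\begin{proof}
Let $(\alpha,\delta)$ and $(\alpha',\delta)$ be good pairs, with arbitrary choices of $e$ and $e'$. Assume first that $\delta$ is generic over $\alpha\alpha'$. Each element of $K(\alpha,\delta)$ agrees with some element of $K(\alpha',\delta)$ at one non-zero point. By Lemmas \ref{orthogonal} and \ref{homogeneous}(i), they agree everywhere. So the two fields are equal. In general, compare both with $K(\alpha'',\delta)$, where $\alpha''$ is a conjugate of $\alpha$ over $\delta$ which is generic over $\alpha\alpha'\delta$. Thus $K(\alpha,\delta)$ depends only on $\delta$. Call it $K_\delta$.

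In the coordinates of Proposition \ref{field}, the elements of $K(\delta,\alpha)$ are the multiplications by elements of $K(\alpha,\delta)$. So $K_\alpha$ and $K_\delta$ are definably isomorphic whenever $(\alpha,\delta)$ is good. Every good pair contains a generic level of $\Delta$, and any two such levels form good pairs with a common third level. The lemma follows.
\end{proof}

\begin{Lem}\label{interval}
Let $\gamma\in\Delta$ be generic. Then $\gamma$ lies in a densely ordered open interval $I\subseteq\Delta$ in which any two distinct levels form a good pair.
\end{Lem}

\begin{proof}
Suppose that $\gamma$ has an immediate successor. Being generic, it then lies in a discrete interval which contains its iterated successors $\gamma+n$. Take $\delta\in\Delta$ generic over $\gamma$ and put $\rho=\eps(\gamma,\delta)$. By Lemma \ref{bilinear}(ii), $\rho$ and $\delta$ lie in discrete intervals too. All the pairs $(\gamma+m,\delta+n)$ are good, and the same lemma gives
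\[\eps(\gamma+m,\delta+n)=\rho+m+n\qquad(m,n\geq0).\]
Define $g$ near $\gamma$, with values near $\delta$, by $\eps(\gamma,g(\gamma'))=\eps(\gamma',\delta)$. Then the definable function $\gamma'\mapsto\eps(\gamma',g(\gamma'))$ sends $\gamma+n$ to $\rho+2n$ for every $n\geq0$. This contradicts the monotonicity theorem.

So $\Gamma$ is dense near $\gamma$. Let $f$ be a $\varnothing$-definable partial function on $\Gamma$. By the monotonicity theorem, $\gamma$ lies in an open interval $J$ such that either $f$ is the identity on $J$ or $f(J)\cap J=\varnothing$. By saturation, one interval $I\subseteq\Delta$ around $\gamma$ works for all $f$. Distinct elements of $I$ are then independent.
\end{proof}

\subsection{Homogeneous alternating forms}

The next lemma is purely algebraic. Homogeneous bi-additive forms over general fields were studied by Ng \cite{Ng}. We give a direct proof of the case we need.

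\begin{Lem}\label{forms}
Let $K$ and $K'$ be algebraically closed fields of characteristic $p>0$. Let $b:K\times K\to K'$ be non-zero, bi-additive and alternating. Assume that there is a function $\chi:K\to K'$ with $b(\lambda x,\lambda y)=\chi(\lambda)b(x,y)$ for all $\lambda,x,y$. Then there are distinct field embeddings $\varphi,\psi:K\to K'$ and $c\in K'\setminus\{0\}$ such that
\[b(x,y)=c\,\big(\varphi(x)\psi(y)-\psi(x)\varphi(y)\big).\]
\end{Lem}

\begin{proof}
Let $W$ be the $K'$-vector space spanned by the functions $(x,y)\mapsto b(\lambda x,\mu y)$. Define operators on $W$ by $(L_\lambda F)(x,y)=F(\lambda x,y)$ and $(R_\lambda F)(x,y)=F(x,\lambda y)$. They all commute, and $\lambda\mapsto L_\lambda$ and $\lambda\mapsto R_\lambda$ are ring homomorphisms.

By assumption, $L_\lambda R_\lambda$ is the scalar $\chi(\lambda)$. Expanding $L_{\lambda+1}R_{\lambda+1}$ shows that $L_\lambda+R_\lambda$ is also a scalar. So the non-zero commutative $K'$-algebra generated by these operators is integral over $K'$, and it admits a $K'$-algebra homomorphism $\pi$ to $K'$. Put $\varphi(\lambda)=\pi(L_\lambda)$ and $\psi(\lambda)=\pi(R_\lambda)$. These are field embeddings, and
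\begin{equation}\label{quadratic}
L_\lambda+R_\lambda=\varphi(\lambda)+\psi(\lambda),\qquad (L_\lambda-\varphi(\lambda))(L_\lambda-\psi(\lambda))=0.
\end{equation}

If $\varphi=\psi$, then $(L_\lambda-\varphi(\lambda))^p=0$, that is, $L_{\lambda^p}=\varphi(\lambda^p)$. As $K$ is perfect, all $L_\lambda$ and $R_\lambda$ are then scalars. So $b(x,y)$ is a multiple of $b(1,1)=0$, a contradiction.

Hence there is $\mu$ with $\varphi(\mu)\neq\psi(\mu)$. By \eqref{quadratic}, $W=W_1\oplus W_2$, where $L_\mu$ acts as $\varphi(\mu)$ on $W_1$ and as $\psi(\mu)$ on $W_2$. Polarizing the second identity of \eqref{quadratic} gives
\[(L_\lambda-\varphi(\lambda))(L_\mu-\psi(\mu))+(L_\lambda-\psi(\lambda))(L_\mu-\varphi(\mu))=0.\]
It follows that $(L_\lambda,R_\lambda)$ acts as $(\varphi(\lambda),\psi(\lambda))$ on $W_1$ and as $(\psi(\lambda),\varphi(\lambda))$ on $W_2$. Decomposing $b$ accordingly, we get $b(x,y)=c_1\varphi(x)\psi(y)+c_2\psi(x)\varphi(y)$. Finally, $b(1,1)=0$ gives $c_2=-c_1$.
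\end{proof}

\subsection{A single level}

Fix a generic $\gamma\in\Delta$ and an interval $I$ as in Lemma \ref{interval}. Put $\eta=\eps(\gamma,\gamma)$.

If $\alpha\in I$, then no other point of $I$ is definable over $\alpha$. So by Lemma \ref{bilinear}(ii), $\eps(\alpha,\cdot)$ maps each of the two parts of $I\setminus\{\alpha\}$ increasingly and bijectively onto a convex set. Since $I$ is dense and $\eps$ is non-decreasing, we get
\begin{equation}\label{strict}
\eps(\gamma,\delta)<\eta<\eps(\gamma,\delta')\qquad\text{whenever $\delta<\gamma<\delta'$ in $I$.}
\end{equation}
In the same way, $\delta\mapsto\eps(\delta,\delta)$ is strictly increasing on $I$. Hence $\eta\in\Gamma$ is generic and interdefinable with $\gamma$.

\begin{Lem}\label{diagonal}
The commutator induces an alternating bi-additive map $b:k_\gamma\times k_\gamma\to k_\eta$. For every $x\neq0$, the map $b(x,\cdot)$ is surjective.
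\end{Lem}

\begin{proof}
By \eqref{strict}, $[G^\gamma,G_\gamma]\subseteq G_\eta$. Take $\delta<\gamma$ in $I$. It is generic over $\eta$, so $G^\delta$, and with it $G^\gamma$, acts trivially on $k_\eta$ by Lemma \ref{central}. Thus $b$ is well defined and bi-additive. It is clearly alternating.

Let $x\in S_\gamma$ and $X=\{[x,y]\mid y\in G^\delta\}$. By Lemma \ref{bilinear}(i), $X$ meets the sphere of level $\eps(\gamma,\delta')$ whenever $\delta\leq\delta'<\gamma$. These are infinitely many levels smaller than $\eta$, so $X$ meets infinitely many cosets of $G^\eta$. By Lemma \ref{cutting}(ii), it contains a coset $[x,y_0]G^\eta$ with $y_0\in G^\delta$.

Let $z\in S_\eta$. Then there is $y\in G^\delta$ with $[x,y_0y]=[x,y_0]\,z^{y_0}$, and \eqref{comm} gives $[x,y]=z$. If $v(y)<\gamma$, then $v([x,y])<\eta$ by Lemma \ref{bilinear}(i) and \eqref{strict}. So $y\in G^\gamma$, which proves surjectivity.
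\end{proof}

\begin{Prop}\label{moore}
There are a good pair $(\alpha,\delta)$ such that $K'=K(\alpha,\delta)$ is algebraically closed of characteristic $p>0$, a definable automorphism $\sigma\neq\mathrm{id}$ of $K'$, and definable identifications of $k_\gamma$ and $k_\eta$ with $(K',+)$, under which $b(x,y)=\sigma(x)y-x\sigma(y)$.
\end{Prop}

\begin{proof}
Take $\zeta>\gamma$ in $I$. Since $\eps(\gamma,\zeta)>\eta$, there is $\alpha<\gamma$ in $I$ with $\eps(\alpha,\zeta)>\eta$. We also have $\eps(\alpha,\gamma)<\eta$. So there is $\delta$ between $\gamma$ and $\zeta$ with $\eps(\alpha,\delta)=\eta$, and $\delta\in\dcl(\alpha\gamma)$.

Fix $0\neq e\in k_\alpha$, and put $K=K(\alpha,\gamma)$ and $K'=K(\alpha,\delta)$. Then $k_\gamma$ is a line over $K$, and $k_\eta$ is a line over $K'$. Both fields have additive group $k_\alpha$, and all this structure is definable over $\alpha,e,\gamma$.

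For $x\neq0$, the map $b(x,\cdot)$ is a surjection between two groups isomorphic to $k_\alpha$, and its kernel contains $x$. So these groups are infinite, and $K$ and $K'$ are algebraically closed. The kernel is a proper definable subgroup of the strongly minimal group $k_\gamma$, so it is finite. Hence $x$ has finite order, and both fields have the same characteristic $p>0$.

We next show that $b$ is homogeneous. By Lemma \ref{orthogonal}, $\gamma$ is generic over $\alpha$ together with any finite subset of $k_\alpha$. So Lemma \ref{homogeneous}(i) gives the following principle.
\begin{quote}
A formula with parameters $\alpha$, $e$, $\gamma$ and finitely many elements of $K$ and $K'$, which holds for one non-zero $x\in k_\gamma$, holds for all of them.
\end{quote}
Choose $\mu_0\in K$ such that $b(x,\mu_0x)\neq0$ for one, and hence every, non-zero $x$. By the principle, for all $\lambda,\mu\in K$ there are $f(\mu),\chi(\lambda)\in K'$ such that, for all $x\in k_\gamma$,
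\[b(x,\mu x)=f(\mu)\,b(x,\mu_0x),\qquad b(\lambda x,\mu_0\lambda x)=\chi(\lambda)\,b(x,\mu_0x).\]
Combining these identities gives
\[b(\lambda x,\lambda\mu x)=f(\mu)\chi(\lambda)\,b(x,\mu_0x)=\chi(\lambda)\,b(x,\mu x).\]
Thus $b(\lambda x,\lambda y)=\chi(\lambda)b(x,y)$ for all $x,y\in k_\gamma$.

Choose bases of the two lines and apply Lemma \ref{forms}. We obtain $\varphi\neq\psi$ and $c\neq0$. If $\varphi(\mu)\neq\psi(\mu)$, then $\varphi(y)$ and $\psi(y)$ are fixed linear combinations of $b(1,y)$ and $b(\mu,y)$. So $\varphi$ and $\psi$ are definable. Their images are infinite definable subgroups of $K'$, so they are isomorphisms. Identify $k_\gamma$ with $K'$ through $\psi$, rescale $k_\eta$ by $c$, and put $\sigma=\varphi\psi^{-1}$.
\end{proof}

\subsection{Structure theorems}

Propositions \ref{field} and \ref{moore}, together with Lemma \ref{unique}, describe the leading term of the commutator at all generic levels of $\Delta$ and at all good pairs.

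\begin{Thm}[Structure theorem for the commutator]\label{main}
Let $G$ be a sufficiently saturated C-minimal C-group such that $\Delta$ is infinite. Then $G$ interprets an algebraically closed field $K$ of characteristic $p>0$ for which the following holds.
\begin{enumerate}[(i)]
\item Let $\gamma\in\Delta$ be generic and let $\eta=\eps(\gamma,\gamma)$. Then $k_\gamma$ and $k_\eta$ can be definably identified with $(K,+)$ so that the commutator induces $(x,y)\mapsto\sigma(x)y-x\sigma(y)$, where $\sigma\neq\mathrm{id}$ is a definable automorphism of $K$.
\item Let $(\gamma,\delta)$ be independent, with $[G^\gamma,G^\delta]\neq1$, and let $\rho=\eps(\gamma,\delta)$. Then $k_\gamma$, $k_\delta$ and $k_\rho$ can be definably identified with $(K,+)$ so that the commutator induces $(x,y)\mapsto xy$.
\end{enumerate}
\end{Thm}

The next statement removes saturation. It is part (1) of the theorem in the introduction.

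\begin{Thm}\label{anymodel}
Let $G$ be any C-minimal C-group such that $\Delta$ is infinite. Then $G$ interprets an algebraically closed field $K$ of characteristic $p>0$ such that the conclusion of Theorem \ref{main}(i) holds for all but finitely many $\gamma\in\Delta$. Moreover, $G$ is not virtually abelian.
\end{Thm}

\begin{proof}
Apply Theorem \ref{main} in a saturated elementary extension, where $K$ is a field structure on a plain quotient $k_\alpha$. To conclusion (i), add the requirement that $y\mapsto\sigma(x)y-x\sigma(y)$ is onto for $x\neq0$, which holds by Lemma \ref{diagonal}. Once formulas defining $\sigma$ and the identifications are fixed, the existence of suitable parameters is a first-order condition on $\gamma$. By compactness, finitely many choices of formulas cover all but finitely many $\gamma\in\Delta$.

Quantifying over the parameters of $K$, we get a sentence, which therefore holds in $G$. The resulting field has characteristic $p$. It is infinite, since it has a surjective endomorphism of its additive group with non-trivial kernel. It lives on a plain quotient, so it is strongly minimal and algebraically closed.

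The fixed field of $\sigma$ is a proper definable subfield, so it is finite. Hence, for $x\neq0$, only finitely many $y$ satisfy $\sigma(x)y=x\sigma(y)$. A subgroup of finite index in $G$ meets $G^\gamma$ in a subgroup with infinite image in $k_\gamma$, so it is not abelian.
\end{proof}

A reduct of a C-minimal structure which retains $C$ is C-minimal. So $K$ can be taken to be interpretable in the pure C-group $(G,\cdot,C)$.

\section{Dense C-minimal groups}\label{dense}

In this section $G$ need not be saturated. We first prove part (2) of the theorem in the introduction.

\begin{Prop}\label{finite}
Let $G$ be a C-minimal C-group such that $\Delta$ is finite. Then $G$ has a definable abelian normal subgroup $A$ such that $G/A$ has a finite definable series with finite or strongly minimal quotients. If $C$ is dense, then $G$ is virtually abelian.
\end{Prop}

\begin{proof}
If $\Delta=\varnothing$, then $G$ is abelian. Otherwise let $A=G_{\gamma_0}$, where $\gamma_0=\max\Delta$. This group is the union of $\{1\}$ and a chain of abelian groups $G^\gamma$, so it is abelian. The quotients of the series are the $k_\gamma$ with $\gamma\in\Delta$. These levels are plain by Lemma \ref{subgroups}(iii), which proves the first statement.

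Now assume that $C$ is dense. We will find a definable abelian subgroup of finite index, so we may assume that $G$ is saturated.

We claim that every definable function $f:G/A\to\Gamma$ has finite image. Argue by induction along the series. Suppose that $f$ takes finitely many values on each coset of $G_\gamma/A$ in $G^\gamma/A$. By compactness their number is bounded. The $i$-th of these values is a definable function of the coset in $k_\gamma$, so it has finite image by Lemma \ref{orthogonal}. This proves the claim.

By density, $\Gamma$ has no largest element. So every C-ball other than a point is a union of cosets of some $G^\delta$, and every infinite definable subset of $G$ contains a coset $aG^\delta$. On such a coset, $x\mapsto v(a^{-1}x)$ takes infinitely many values. By the claim, every subset of $G$ which is the image of $G/A$ under a definable map is therefore finite.

If $g$ centralizes $A$, then its conjugacy class is such an image. So $C_G(g)$ has finite index for every $g\in C_G(A)$, and this index is bounded by compactness. By Fact \ref{standard}(ii), the subgroup
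\[H=\bigcap_{g\in C_G(A)}C_G(g)\]
has finite index. Since $A\subseteq C_G(A)$, we have $H\subseteq C_G(A)$. Hence $H$ is abelian.
\end{proof}

Together with Theorem \ref{anymodel}, this gives the dichotomy announced in the abstract.

\begin{Thm}\label{dichotomy}
Let $G$ be a dense C-minimal C-group. Then exactly one of the following holds:
\begin{enumerate}[(i)]
\item $G$ is virtually abelian.
\item $G$ interprets an algebraically closed field $K$ of positive characteristic, and for infinitely many levels $\gamma$ the commutator induces on $k_\gamma\cong(K,+)$ a map $\sigma(x)y-x\sigma(y)$, with $\sigma\neq\mathrm{id}$ a definable automorphism of $K$.
\end{enumerate}
\end{Thm}

\begin{Cor}
A dense C-minimal C-group is virtually abelian in each of the following cases:
\begin{enumerate}[(a)]
\item Only finitely many of the groups $k_\gamma$ are infinite of prime exponent.
\item Its theory is $\aleph_0$-categorical.
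\item It is interpretable in a distal structure.
\end{enumerate}
\end{Cor}

\begin{proof}
Each condition excludes Theorem \ref{dichotomy}(ii). This is clear for (a). An $\aleph_0$-categorical structure interprets no infinite field. A distal structure interprets no infinite field of positive characteristic \cite{CS}.
\end{proof}

We finish by showing that Theorem \ref{dichotomy} fails without density.

\begin{Prop}\label{ranktwo}
Let $G$ be a connected non-abelian nilpotent group of Morley rank $2$ and prime exponent, in the language of groups. Then $G$ is C-minimal for a $\varnothing$-definable compatible C-relation.
\end{Prop}

\begin{proof}
The derived subgroup $N$ is definable and connected \cite{Poi}, and it is proper and non-trivial. So $N$ and $G/N$ are connected of rank $1$, that is, strongly minimal. The group $[G,N]$ is a proper connected subgroup of $N$, so $N$ is central. Both $N$ and $G/N$ are vector spaces over $\mathbb F_p$. Let $C$ be induced by the valuation with two levels given by $G\supset N\supset\{1\}$. Points and cosets of $N$ are C-balls.

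Work in any model, and let $X\subseteq G$ be definable over a finite tuple $\bar a$. Let $E$ be the finite subgroup of $G/N$ generated by the image of $\bar a$. Given $g$ with $gN\notin E$, and given $z\in N$, there is a homomorphism $f:G/N\to N$ which is trivial on $E$ and sends $gN$ to $z$. The map $h\mapsto h\,f(hN)$ is an automorphism of $G$ which fixes $\bar a$ and sends $g$ to $gz$.

So $X$ cuts only cosets of $N$ which belong to $E$, and it meets each of these in a finite or cofinite set. The set of cosets contained in $X$ is finite or cofinite in $G/N$. Hence $X$ is a Boolean combination of C-balls.
\end{proof}

Baudisch \cite{Bau} constructed a group which satisfies these hypotheses and interprets no infinite field. It is therefore a stable C-minimal group which satisfies neither alternative of Theorem \ref{dichotomy}.

\begin{Rem}
\begin{enumerate}
\item Example \ref{example} shows that every positive power of the Frobenius automorphism occurs as $\sigma$. Our proof shows that $\sigma$ has finite fixed field. We do not know whether it must be an integer power of the Frobenius automorphism. This would follow if strongly minimal fields had no other definable automorphisms.
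\item Theorem \ref{main} determines the commutator to leading order. It does not classify the groups up to isomorphism. A natural next question is whether $K$ lifts to an interpretable quotient of a valuation ring, as it does in Example \ref{example}.
\end{enumerate}
\end{Rem}

\end{document}
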